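# INTEGER POINTS ON VARIETIES OF COMPLEXES

Claude

*Autonomous unpublished manuscript*

Let $a=(a_0,\dots,a_n)$ be a sequence of non-negative integers. Consider the chain complexes

$$0\leftarrow \mathbf Z^{a_0}\xleftarrow{d_1}\mathbf Z^{a_1}\xleftarrow{d_2}\cdots\xleftarrow{d_n}\mathbf Z^{a_n}\leftarrow 0,\qquad d_id_{i+1}=0, \tag{0.1}$$

whose matrix entries are at most $T$ in absolute value. One would like to know, as $T\to\infty$, how many such complexes there are and what the homology of a typical one looks like.

For $n=1$ these questions are classical. Katznelson [Ka1-2] counted the integer matrices of each rank, and the cokernel of a random matrix follows a law of Cohen–Lenstra type [CL], [FW], [WS], [W]. For $n=2$ and $a_0=a_1=a_2$, an asymptotic count was found recently by Browning, Kalinin, Ostafe, Schindler and Wurzinger [BKOSW, Theorem 1.5]. The case $a=(m,2m,m)$ is the matrix equation $AB=CD$, for which bounds are given in [Af]. We know of no general result for longer complexes.

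Random complexes have been studied over finite fields in [GP], [CZ], and over $\mathbf R$ by Ababneh and Kahle [AK]. The latter paper ends by posing the problem of random complexes of integer matrices and of the torsion in their homology. It also conjectures that, under a natural condition on $a$, the total Betti number of a random real complex equals the absolute value of the Euler characteristic.

Here we answer both questions about (0.1), for every $n$ and every $a$. Let $r_i$ be the rank of $d_i$, let $\beta_j$ be the Betti numbers, and put $u_i=\max(\beta_{i-1},\beta_i)$. We prove in Theorem 3.2 that the number of complexes with given ranks is asymptotic to

$$c\,T^{e}(\log T)^{b},\qquad e=\sum_i r_i(r_i+u_i),$$

with $c>0$ and an explicit integer $b$. The torsion subgroups of the homology groups become independent, and that of $H_{i-1}$ follows the Cohen–Lenstra law for an $r_i\times(r_i+u_i)$ matrix. In particular, $AB=CD$ has $\sim c\,T^{2m^2}\log T$ solutions in $m\times m$ matrices.

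We also settle the conjecture of [AK]: it is true for $n\le 6$ and false for $n=7$. Its correct form is Theorem 4.2. Integer and real complexes turn out to behave quite differently:

| | Over $\mathbf R$ | Over $\mathbf Z$, as $T\to\infty$ |
|---|---|---|
| The ranks | minimize $\sum\beta_j^2$ | maximize $e$, and then $b$ |
| The total Betti number | is the least possible | need not be the least possible |
| For $a_0=\dots=a_n$ and $n$ even, the Betti numbers | are spread evenly over the even degrees | vanish outside two consecutive even degrees |

The proof cuts a complex at each of its terms. Every term carries a pair of orthogonal primitive lattices, and every differential couples two lattices at adjacent terms. We study the pairs in §1 and the couplings in §2, and put them together in §3. The logarithms come from a polytope of possible sizes of the lattices. Sorting matrices by their row lattices is Katznelson's method. The results of §1 are variants of theorems on sublattices and flags due to Schmidt [Sc1-2], Franke–Manin–Tschinkel [FMT] and Thunder [Th]; we prove them in the uniform form that we need. Real complexes are treated in §4, and §5 contains examples.

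## §1. Orthogonal pairs of primitive lattices

**(1.1) Lattices.** A *lattice* is a discrete subgroup $L$ of a Euclidean space. We write $L_{\mathbf R}$ for its span and $H(L)$ for its covolume in $L_{\mathbf R}$, with $H(0)=1$. We call $H(L)$ the *height* of $L$. A sublattice $L\subset\Lambda$ is *primitive* if $L=L_{\mathbf R}\cap\Lambda$. If $L\subset\mathbf Z^a$ is primitive, then so is $L^\perp=L_{\mathbf R}^\perp\cap\mathbf Z^a$, and $H(L^\perp)=H(L)\ge1$.

We use the standard facts of reduction theory [Ca]. Let $\lambda_1\le\dots\le\lambda_r$ be the successive minima of a lattice $L$ of rank $r$. Then $L$ has a *reduced basis* $l_1,\dots,l_r$, for which

$$\Big|\sum x_kl_k\Big|\asymp\max_k|x_k|\lambda_k\quad(x_k\in\mathbf R),\qquad \lambda_1\cdots\lambda_r\asymp H(L). \tag{1.1.1}$$

Implied constants may always depend on the dimensions. The skewness of $L$ is measured by the scale-invariant quantity

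$$\sigma(L)=\prod_{k<k'}\lambda_{k'}/\lambda_k\ \ge 1 .$$

For a Euclidean space $E$, let $\mathcal L_r(E)$ be the space of lattices of rank $r$ in $E$. It is the quotient of the set of independent $r$-tuples in $E$ by $GL_r(\mathbf Z)$. By Mahler's criterion, the conditions $\sigma\le K$, $K^{-1}\le H\le K$ define a compact subset. Lebesgue measure on $E^r$ induces a measure $\omega_{E,r}$ on $\mathcal L_r(E)$. The usual polar decomposition of matrices gives

$$\omega_{E,r}=\mathrm{const}\cdot\int_{\mathrm{Gr}_r(E)}H^{\dim E-r}\,\omega_{V,r}\;dV. \tag{1.1.2}$$

For $m>s$ we shall use the classical identity

$$\sum_{L\subset\mathbf Z^s}[\mathbf Z^s:L]^{-m}=z_{m,s}:=\prod_{k=m-s+1}^{m}\zeta(k), \tag{1.1.3}$$

where $L$ runs over the subgroups of finite index.

In the rest of this section $a=r+s+\beta$, with $r,s,\beta\ge0$. A *pair* means a pair $(C,B)$ of mutually orthogonal primitive sublattices of $\mathbf Z^a$, of ranks $r$ and $s$ respectively.

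**(1.2) Upper bounds.** We begin with complete flags.

**(1.2.1) Lemma.** *The number of flags $\Lambda_1\subset\dots\subset\Lambda_{a-1}$ of primitive sublattices of $\mathbf Z^a$ with $\operatorname{rk}\Lambda_k=k$ and $H(\Lambda_k)\le H_k$ is $\ll\prod_kH_k^2$.*

*Proof:* Let $G=SL_a(\mathbf R)$ and $\Gamma=SL_a(\mathbf Z)$, and let $\Gamma_\infty$ be the upper triangular subgroup of $\Gamma$. Put $h_k(g)=|ge_1\wedge\dots\wedge ge_k|$. Flags correspond to cosets $\gamma\Gamma_\infty$, and $H(\Lambda_k)=h_k(\gamma)$.

Choose a neighborhood $O$ of $1$ in $G$ such that $O^{-1}O\cap\Gamma=\{1\}$ and $h_k(og)\le2h_k(g)$ for all $o\in O$, $g\in G$. For the flags being counted, the sets $O\gamma\Gamma_\infty\subset G/\Gamma_\infty$ are disjoint, have the volume of $O$, and lie in the region where $h_k\le2H_k$ for all $k$.

In Iwasawa coordinates, Haar measure is the product of the measures on $SO(a)$ and on the unipotent group with $\prod_k h_k^2\,dh_k/h_k$. The unipotent group has finite volume modulo its integer points. So the region has volume $\ll\prod H_k^2$. ∎

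**(1.2.2) Proposition.** *Let $0\le\theta<1$. For $X,Y\ge1$, the sum over pairs with $H(C)\le X$, $H(B)\le Y$ satisfies*

$$\sum\sigma(C)^\theta\sigma(B)^\theta\ll_\theta X^{r+\beta}Y^{s+\beta}.$$

*Proof:* First confine each successive minimum of $C$ and of $B$ to a dyadic interval. Let $C_{(k)}$ and $B_{(k)}$ be generated by the first $k$ vectors of reduced bases. We extend

$$C_{(1)}\subset\dots\subset C_{(r-1)}\subset C\subset B^\perp\subset B_{(s-1)}^\perp\subset\dots\subset B_{(1)}^\perp$$

to a complete flag by means of a reduced basis of $B^\perp/C$. This is a Euclidean lattice of rank $\beta$ and covolume $H(B)/H(C)$.

If $\beta>0$, the member of rank $r+t$, $0\le t\le\beta$, has height $\ll H(C)^{1-t/\beta}H(B)^{t/\beta}$. The squares of these bounds have product $(H(C)H(B))^{\beta+1}$. If $\beta=0$, the single member $C=B^\perp$ contributes this same quantity. Further, by (1.1.1),

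$$\prod_{0<k<r}H(C_{(k)})^2\asymp\prod_k\lambda_k(C)^{2(r-k)}\asymp H(C)^{r-1}\sigma(C)^{-1},$$

and similarly for the $B_{(k)}^\perp$. The flag determines the pair. So, by Lemma 1.2.1, the number of pairs with the given sizes of minima is

$$\ll H(C)^{r+\beta}H(B)^{s+\beta}\sigma(C)^{-1}\sigma(B)^{-1}.$$

Multiply by $\sigma(C)^\theta\sigma(B)^\theta$. Now sum over the dyadic sizes of the ratios $\lambda_{k+1}/\lambda_k$, and then over those of the heights. The first sum converges because $\theta<1$, and the second is geometric. ∎

**(1.3) Limit distributions.** Convergence of measures will mean convergence on continuous functions with compact support.

**(1.3.1) Lemma.** *Let $0<s<m\le a$ and $K\ge1$, and let $f$ be continuous with compact support on $\mathcal L_s(\mathbf R^a)$. Let $\Lambda\subset\mathbf R^a$ vary over lattices of rank $m$ with $\sigma(\Lambda)\le K$. Then, as $H(\Lambda)\to0$,*

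$$H(\Lambda)^s\sum_{B\subset\Lambda\ \mathrm{primitive}}f(B)=z_{m,s}^{-1}\int f\,d\omega_{\Lambda_{\mathbf R},s}+o(1).$$

*The error is uniform in $\Lambda$. It is also uniform for $f$ in a bounded equicontinuous family with a common compact support.*

*Proof:* Choose a continuous $\chi\ge0$ with compact support on the set of independent $s$-tuples, such that $\sum_{\gamma\in GL_s(\mathbf Z)}\chi(X\gamma)=1$ above the support of $f$. Put $F=\chi f$. Our sum is $\sum F(X)$ over those $X\in\Lambda^s$ which generate a primitive sublattice.

The vectors of a reduced basis of $\Lambda$ have length $\asymp_K\varepsilon:=H(\Lambda)^{1/m}$. In this basis $X$ is an integer $m\times s$ matrix, and the condition is that it have rank $s$ modulo every prime.

Impose this condition only for $p\le P$. It then defines a union of residue classes of density $\prod_{p\le P}\prod_{k=m-s+1}^m(1-p^{-k})$. Each class gives a Riemann sum for $\int_{\Lambda_{\mathbf R}^s}F=\int f\,d\omega_{\Lambda_{\mathbf R},s}$, with the stated uniformity.

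The additional lattices counted in this way have some index $k>P$ in a primitive sublattice of $\Lambda$ of height $\ll1/k$. The reduced basis identifies $\Lambda$ with $\varepsilon\mathbf Z^m$ with bounded distortion. By Proposition 1.2.2 with $r=0$, there are therefore $\ll(\varepsilon^{-s}/k)^m$ such primitive sublattices. After multiplication by $H(\Lambda)^s=\varepsilon^{ms}$, the additional contribution is bounded by a constant times the part of the series (1.1.3) with index greater than $P$. Let $P\to\infty$. ∎

For $R,R'\ge1$ consider the following measure on $\mathcal L_r(\mathbf R^a)\times\mathcal L_s(\mathbf R^a)$:

$$\mu_{R,R'}=R^{-r(r+\beta)}\,R'^{-s(s+\beta)}\sum_{\text{pairs }(C,B)}\delta_{(C/R,\;B/R')}.$$

**(1.3.2) Proposition.** *Let $\beta>0$.*

*(a) If $s>0$ and $R'\to\infty$, then $\mu_{1,R'}$ converges to*

$$z_{a-r,s}^{-1}\sum_CH(C)^{-s}\,\delta_C\otimes\omega_{C_{\mathbf R}^\perp,s},$$

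*where $C$ runs over the primitive sublattices of rank $r$. The symmetric statement holds for $\mu_{R,1}$.*

*(b) If $r,s>0$ and $R,R'\to\infty$ in any manner, then $\mu_{R,R'}$ converges to*

$$z_{a,r+s}^{-1}\;H(C)^{-s}\,d\omega_{\mathbf R^a,r}(C)\,d\omega_{C_{\mathbf R}^\perp,s}(B).$$

*Proof:* Put $m=a-r=s+\beta$ and $\Lambda=C^\perp/R'$, so that $H(\Lambda)=H(C)R'^{-m}$. In (a), a test function sees only finitely many $C$, and we apply Lemma 1.3.1 to each $\Lambda$.

We pass to (b). The proposed limit is symmetric in $C$ and $B$. Indeed, if $X$ is a basis of $C$, the linear map $Y\mapsto X^tY$ on $a\times s$ matrices has Jacobian $H(C)^s$. So the limit is induced by the measure $z_{a,r+s}^{-1}\,\delta(X^tY)\,dX\,dY$ on pairs of bases.

We may therefore assume $R^r\le R'^s$. On the support of a test function $f$ we have $H(C)\asymp R^r$, and hence $H(\Lambda)\ll R'^{-\beta}\to0$.

We first discard the $C$ for which $\Lambda$ is very skew. Suppose that exactly $t$ successive minima of $\Lambda$ are at most $1$, and let $Q$ be the product of the others. Since $H(\Lambda)\le1$, the first $t$ minima have product $\ll Q^{-1}$. Thus $\sigma(\Lambda)\gg Q^tQ^{m-t}=Q^m$. By (1.1.1), the number of vectors of bounded length in $\Lambda$ is

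$$\ll H(\Lambda)^{-1}Q\ll H(\Lambda)^{-1}\sigma(\Lambda)^{1/m}.$$

So, for a given $C$, the number of $B$ seen by $f$ is $\ll R'^{sm}R^{-rs}\sigma(C^\perp)^{s/m}$.

Choose $s/m<\theta<1$ and apply Proposition 1.2.2 to the pairs $(C,C^\perp)$. It shows that the $C$ with $\sigma(C^\perp)>K$ contribute $O(K^{s/m-\theta})$ to $\int f\,d\mu_{R,R'}$.

For the remaining $C$, of which there are $\ll R^{ra}$, we sum over $B$ by Lemma 1.3.1. In the resulting main term we drop the condition $\sigma(C^\perp)\le K$, using Proposition 1.2.2 again. Up to an error $O(K^{s/m-\theta})+o(1)$, we obtain

$$z_{m,s}^{-1}R^{-ra}\sum_Cf_1(C/R),\qquad f_1(C)=H(C)^{-s}\int f(C,B)\,d\omega_{C_{\mathbf R}^\perp,s}(B).$$

The function $f_1$ is continuous with compact support. Apply Lemma 1.3.1 to $\mathbf Z^a/R$, note that $z_{a,r}z_{m,s}=z_{a,r+s}$, and let $K\to\infty$. ∎

**(1.3.3) Remark.** By (1.1.2), these limit measures have a common form. Fix the lattice which is not rescaled, if there is one, and fix the spans of the rescaled lattices. Then the rescaled lattices are distributed independently, the one with span $V$ according to a multiple of $H^\beta\omega_{V,\dim V}$.

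## §2. Matrices with given row and column lattices

**(2.1) Cohen–Lenstra averages.** Let $r,u\ge0$. For $u>0$ define

$$\mathbf P_{r,u}(A)=\frac{1}{z_{r+u,r}}\cdot\frac{|\mathrm{Sur}(\mathbf Z^r,A)|}{|\mathrm{Aut}(A)|\cdot|A|^{r+u}}. \tag{2.1.1}$$

By (1.1.3), this is a probability measure on isomorphism classes of finite abelian groups. In this case a *$u$-observable* is any function $\varphi$ on such classes with values in $[0,1]$, and $\mathbf E_{r,u}\varphi$ denotes its expectation.

For $u=0$ only finitely many primes can be looked at. A *$0$-observable* is a function $\varphi$ with values in $[0,1]$ such that $\varphi(A)=\varphi(A/NA)$ for some fixed $N\ge1$. We define $\mathbf E_{r,0}\varphi$ as the average of $\varphi(\operatorname{Coker}x)$ over all $x\in \mathrm{Mat}_r(\mathbf Z/N)$.

**(2.2) The coupling of two lattices.** Let $B\subset\mathbf R^{a'}$ and $C\subset\mathbf R^{a}$ be lattices of the same rank $r>0$, with spans $V$ and $W$. We view $B\otimes C$ as a lattice of $a'\times a$ matrices. It has covolume $(H(B)H(C))^r$ in $V\otimes W$.

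Let $\mathbf b,\mathbf c$ be matrices whose columns are bases of $B,C$. The elements of $B\otimes C$ are the matrices $d=\mathbf b\,x\,\mathbf c^t$ with $x\in\mathrm{Mat}_r(\mathbf Z)$. If $d$ has rank $r$, put $A(d)=\mathbf Z^r/x\mathbf Z^r$. Up to isomorphism this finite group does not depend on the bases, and $A(d^t)\simeq A(d)$.

Fix a $u$-observable $\varphi$ and a continuous function $w\ge0$ with compact support on the space of $a'\times a$ matrices. Put

$$\Theta_T(B,C)=\sum_{d\in B\otimes C,\ \operatorname{rk}d=r}\varphi(A(d))\,w(d/T),\qquad M_T(B,C)=\frac{T^{r^2}}{(H(B)H(C))^r}.$$

The function $\Theta_T$ is continuous, and

$$\Theta_T(B,C)=\Theta_1(B/R,\,C/R')\quad\text{whenever}\quad RR'=T. \tag{2.2.1}$$

**(2.2.2) Proposition.** *(a) We have $\Theta_T(B,C)=0$ unless $H(B)H(C)\ll T^r$, and in all cases*

$$\Theta_T(B,C)\ll M_T(B,C)\,\sigma(B)^{1/2}\sigma(C)^{1/2}.$$

*(b) Let $u=0$. If $\sigma(B),\sigma(C)\le K$ and $M_T(B,C)\to\infty$, then, uniformly in $B$ and $C$,*

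$$\Theta_T(B,C)=\big(J(V,W)\,\mathbf E_{r,0}\varphi+o(1)\big)M_T(B,C),\qquad J(V,W)=\int_{V\otimes W}w .$$

*(c) Let $u>0$. For fixed $B$ and $W$,*

$$\int\Theta_1(B,C)\,H(C)^u\,d\omega_{W,r}(C)=\mathbf E_{r,u}\varphi\cdot z_{r+u,r}\int_{W^r}w(\mathbf b\,\mathbf c^t)\,|\det\mathbf c|^u\,d\mathbf c ,$$

*where the determinant is taken in an orthonormal basis of $W$. The same holds with the roles of $B$ and $C$ exchanged.*

*Proof:* (a) Use reduced bases, and let $\lambda_k,\lambda'_l$ be the successive minima of $B,C$. If $w(d/T)\ne0$, then $x_{kl}\ll T/(\lambda_k\lambda'_l)$.

Suppose that $\det x\neq0$. Then, for each $k$, the block of $x$ in rows $\ge k$ and columns $\ge r+1-k$ is non-zero, since its two sizes add up to $r+1$. So $\Theta_T(B,C)=0$ unless

$$\lambda_k\lambda'_{r+1-k}\ll T\quad\text{for all }k. \tag{2.2.3}$$

The product of these inequalities is the first assertion.

The number of possible $x$ is $\ll M_T(B,C)\,\Pi$, where $\Pi=\prod_{k,l}(1+\lambda_k\lambda_l'/T)$. By (2.2.3), a factor with $k+l\le r+1$ is bounded, and a factor with $k+l>r+1$ is $\ll\lambda_k/\lambda_{r+1-l}$. Hence $\Pi\ll\sigma(B)$. By symmetry $\Pi\ll\sigma(C)$, and we take the geometric mean.

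(b) The lattice $(B\otimes C)/T$ has a basis of bounded distortion whose vectors have length $\asymp_K\varepsilon:=M_T(B,C)^{-1/r^2}$. The value of $\varphi(A(d))$ depends only on $x$ modulo $N$, and each residue class gives a Riemann sum for $J(V,W)$. The singular $x$ in the relevant range number $O(\varepsilon^{1-r^2})$, which is negligible.

(c) This is the unfolding argument used in the mean value formulas of Siegel and Rogers [Ro]. Write $x=x_0\gamma$, where $\gamma\in GL_r(\mathbf Z)$ and $x_0\mathbf Z^r$ runs over the subgroups of finite index. The sum over $\gamma$ turns the integral into

$$\sum_{x_0}\varphi(\mathbf Z^r/x_0\mathbf Z^r)\int_{W^r}w(\mathbf b\,x_0\,\mathbf c^t)\,|\det\mathbf c|^u\,d\mathbf c .$$

Taking $\mathbf c\,x_0^t$ as the new variable produces the factor $|\det x_0|^{-r-u}$. There are $|\mathrm{Sur}(\mathbf Z^r,A)|/|\mathrm{Aut}(A)|$ subgroups with quotient $A$, so the formula follows from (2.1.1). ∎

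## §3. The number of complexes and their torsion

**(3.1) The exponents.** From now on $a=(a_0,\dots,a_n)$. A *rank vector* is a sequence of integers $r=(r_1,\dots,r_n)$, $r_i\ge0$, such that

$$\beta_j:=a_j-r_j-r_{j+1}\ge0,\qquad 0\le j\le n.$$

Here $r_0=r_{n+1}=0$. We think of the degrees $j$ as *sites*, and of the index $i$ of a differential as the *edge* joining the sites $i-1$ and $i$. Put $u_i=\max(\beta_{i-1},\beta_i)$.

Call the edge $i$ *balanced* if $r_i>0$ and $\beta_{i-1}=\beta_i>0$. Call the site $j$ *deep* if $r_j,r_{j+1}>0$ and $\beta_{j-1}=\beta_j=\beta_{j+1}=0$. Define

$$e(r)=\sum_{i=1}^nr_i(r_i+u_i),\qquad b(r)=\#\{\text{balanced edges}\}+\#\{\text{deep sites}\}. \tag{3.1.1}$$

Fix an arbitrary norm on each space of real $a_{i-1}\times a_i$ matrices. Let $\mathcal C_r(T)$ be the set of complexes (0.1) with $\operatorname{rk}d_i=r_i$ and $\|d_i\|\le T$ for all $i$. Our main result is the following.

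**(3.2) Theorem.** *For every $a$, every rank vector $r$ and every choice of norms, there is a constant $c>0$ such that*

$$|\mathcal C_r(T)|\sim c\,T^{e(r)}(\log T)^{b(r)},\qquad T\to\infty.$$

*Moreover, if $\varphi_i$ is a $u_i$-observable for $i=1,\dots,n$, then*

$$\lim_{T\to\infty}\frac1{|\mathcal C_r(T)|}\sum_{d\in\mathcal C_r(T)}\ \prod_{i=1}^n\varphi_i\big(\mathrm{Tors}\,H_{i-1}(d)\big)=\prod_{i=1}^n\mathbf E_{r_i,u_i}\varphi_i .$$

The proof occupies (3.3)–(3.6).

**(3.3) Cutting a complex at its terms.** If some $r_i=0$, then $\mathcal C_r(T)$ is the product of the corresponding sets for $(a_0,\dots,a_{i-1})$ and $(a_i,\dots,a_n)$, and both exponents add. The case $n=0$ is trivial. So we assume that all $r_i>0$, and we write $e,b$ for $e(r),b(r)$.

Given a complex, let $B_{i-1}\subset\mathbf Z^{a_{i-1}}$ be the primitive sublattice with the same span as the columns of $d_i$. Define $C_i\subset\mathbf Z^{a_i}$ in the same way from the rows. Put $C_0=0$ and $B_n=0$.

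The equation $d_jd_{j+1}=0$ says that $C_j\perp B_j$. Thus $(C_j,B_j)$ is a pair in the sense of §1, with parameters $(r,s,\beta)=(r_j,r_{j+1},\beta_j)$. Primitive sublattices are direct summands, so the possible $d_i$ with given $B_{i-1},C_i$ are exactly the elements of rank $r_i$ in $B_{i-1}\otimes C_i$. For the same reason,

$$\mathrm{Tors}\,H_{i-1}=B_{i-1}/\mathrm{Im}(d_i)\simeq A(d_i).$$

For the moment we replace the condition $\|d_i\|\le T$ by a weight $w_i(d_i/T)$, where $w_i$ is as in (2.2) and $w_i(0)>0$. Let $\Theta_{i,T}$ be the function (2.2) formed from $w_i$ and $\varphi_i$. The weighted sum over complexes is then

$$S(T)=\sum_{(C_j,B_j)_{0\le j\le n}}\ \prod_{i=1}^n\Theta_{i,T}(B_{i-1},C_i). \tag{3.3.1}$$

Here the pairs at different sites vary independently. We call a choice of all of them a *configuration*.

**(3.4) Localization of the heights.** On an edge with $\beta_{i-1}\ne\beta_i$, we call the lattice at the end with the larger Betti number *heavy*, and the other one *light*. On a balanced edge we call $C_i$ heavy and $B_{i-1}$ *marked*. At a deep site $j$ we also call $C_j$ marked.

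There are $b$ marked lattices, which we list as $L_1,\dots,L_b$. Every edge with $u_i>0$ has exactly one heavy lattice, and that lattice is not marked.

Choose a continuous $\psi\ge0$ with compact support on $\mathbf R$ and with $\int\psi=1$. For $t\in\mathbf R^b$, let $S(T,t)$ be the sum (3.3.1) with the factor $\prod_k\psi(\log H(L_k)-t_k)$ inserted. Then

$$S(T)=\int_{\mathbf R^b}S(T,t)\,dt. \tag{3.4.1}$$

For an edge with $u_i>0$ put

$$g_i=\log\frac{T^{r_i}}{H(B_{i-1})H(C_i)}.$$

Let $\ell_i\ge0$ be the logarithm of the height of its light lattice, with $\ell_i=0$ if the edge is balanced. Define the *defect* of a configuration by

$$D=\sum_{i:\,u_i>0}(|g_i|+\ell_i)+\sum_{i=1}^n\log\big(\sigma(B_{i-1})\sigma(C_i)\big).$$

By Proposition 2.2.2(a), each term of $S(T,t)$ is $\ll U$, where

$$U=\prod_{i=1}^n M_T(B_{i-1},C_i)\,\sigma(B_{i-1})^{1/2}\sigma(C_i)^{1/2}.$$

Moreover, the term vanishes unless

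$$g_i\ge-O(1)\ \text{ whenever }u_i>0,\qquad \log H(L_k)=t_k+O(1)\ \text{ for all }k. \tag{3.4.2}$$

**(3.4.3) Lemma.** *Uniformly in $T\ge1$ and $t$, the sum of $U\exp(D/4)$ over the configurations satisfying (3.4.2) is $\ll T^e$.*

*Proof:* Fix the integer parts of the $g_i$ and $\ell_i$. We claim that, together with $t$, they determine all heights up to bounded factors.

This is clear on edges with $u_i>0$. It is also clear at deep sites, because $H(B_j)=H(C_j)$ whenever $\beta_j=0$. Any remaining lattice belongs to an edge with $u_i=0$ and lies at a site $j$ which is not deep. If $j=0$ or $j=n$, its height is $1$. Otherwise the other neighbor of $j$ has positive Betti number. Then the second lattice at $j$ is light and has the same height. This proves the claim.

Now apply Proposition 1.2.2 with $\theta=3/4$ at every site. The sum of $U\prod\sigma^{1/4}$ over the configurations with the given integer parts is

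$$\ll\prod_{i=1}^nT^{r_i^2}H(B_{i-1})^{\beta_{i-1}}H(C_i)^{\beta_i}\ \le\ T^e\prod_{i:\,u_i>0}\exp(-u_ig_i-\ell_i).$$

Since $g_i$ is bounded below, $\exp(-u_ig_i)\ll\exp(-|g_i|)$. Multiply by $\prod\exp((|g_i|+\ell_i)/4)$ and sum the resulting geometric series. ∎

In particular $S(T,t)\ll T^e$, and the configurations with $D>K$ contribute $\ll T^e\exp(-K/4)$.

We now define a polytope $F\subset\mathbf R^b$. Denote the coordinates by $y_i$ for the balanced edges and by $x_j$ for the deep sites, and put $x_j=0$ at all other sites. Then $F$ is given by

$$0\le y_i\le r_i,\qquad x_j\ge0,\qquad x_{i-1}+x_i\le r_i\ \text{ whenever }u_i=0. \tag{3.4.4}$$

It is bounded. It has non-empty interior, since all $r_i>0$. If $b=0$, it is a point, of volume $1$.

Heights of primitive sublattices are at least $1$. Together with Proposition 2.2.2(a), this shows that $S(T,\tau\log T)=0$ unless $\tau$ satisfies the inequalities (3.4.4) up to $O(1/\log T)$.

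**(3.5) Proposition.** *There is a constant $\gamma>0$, independent of the $\varphi_i$, such that for every interior point $\tau$ of $F$*

$$\lim_{T\to\infty}T^{-e}S(T,\tau\log T)=\gamma\prod_i\mathbf E_{r_i,u_i}\varphi_i .$$

*Proof:* Write $\tau=(y_i,x_j)$. To each lattice $L$ of a configuration we assign a scale $R(L)$, depending only on its position:

- on a balanced edge, $R(B_{i-1})=T^{y_i/r_i}$ and $R(C_i)=T^{1-y_i/r_i}$;
- for the heavy lattice of an edge which is not balanced, $R=T$;
- for either lattice $L$ at a deep site $j$, $R(L)=T^{x_j/\operatorname{rk}L}$;
- in all other cases, $R=1$.

In the first three cases $R\to\infty$. Write $L'=L/R(L)$. Under (3.4.2) and the condition $D\le K$, all the $L'$ lie in compact sets independent of $T$. This follows from Mahler's criterion and the description of the heights in the proof of Lemma 3.4.3. We now proceed in four steps.

*Step 1: the edges with $u_i=0$.* On such an edge, $D\le K$ implies

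$$M_T(B_{i-1},C_i)\asymp_KT^{r_i(r_i-x_{i-1}-x_i)}\to\infty .$$

Replace $\Theta_{i,T}$ by $J_i\,M_T\,\mathbf E_{r_i,0}\varphi_i$, where $J_i$ is the function $J$ formed from $w_i$. The new terms are still $\ll U$.

By Proposition 2.2.2(b) and Lemma 3.4.3, this changes the part of the sum with $D\le K$ by $o(T^e)$. It changes the other part by $O(T^e\exp(-K/4))$. Since $K$ is arbitrary, the total change is $o(T^e)$.

*Step 2: rescaling.* Put

$$f=\prod_{u_i>0}\Theta_{i,1}(B'_{i-1},C_i')\ \prod_{u_i=0}J_i\,M_1(B_{i-1}',C_i')\,\mathbf E_{r_i,0}\varphi_i\ \prod_{k=1}^b\psi(\log H(L_k')).$$

This is a continuous non-negative function of the rescaled lattices, and it depends on neither $T$ nor $\tau$.

If $u_i>0$, then $R(B_{i-1})R(C_i)=T$, so (2.2.1) applies. Moreover, a lattice of this edge with $R\ne1$ lies at a site with Betti number $u_i$. Hence

$$R(B_{i-1})^{r_i(r_i+\beta_{i-1})}R(C_i)^{r_i(r_i+\beta_i)}=T^{r_i(r_i+u_i)}.$$

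If $u_i=0$, then

$$M_T(B_{i-1},C_i)=T^{r_i^2}\big(R(B_{i-1})R(C_i)\big)^{-r_i^2}M_1(B'_{i-1},C'_i).$$

These identities give

$$T^{-e}S(T,\tau\log T)=\int f\ \prod_{j=0}^nd\mu_{j,T}+o(1), \tag{3.5.1}$$

where $\mu_{j,T}$ is the measure $\mu_{R(C_j),R(B_j)}$ of (1.3) at the site $j$.

*Step 3: passage to the limit.* At a site where both scales equal $1$, the measure $\mu_{j,T}$ does not depend on $T$. At the other sites with $\beta_j>0$, it converges by Proposition 1.3.2.

The deep sites remain. At such a site $f$ depends on $B_j'$ only through its span and its height, and both are determined by $C_j'$. So we may replace $\mu_{j,T}$ by its first marginal

$$R(C_j)^{-r_ja_j}\sum_{C_j}\delta_{C_j'}.$$

By Lemma 1.3.1, this converges to $z_{a_j,r_j}^{-1}\,\omega_{\mathbf R^{a_j},r_j}$.

Thus every $\mu_{j,T}$ has a limit $\mu_j$, independent of $\tau$. By Lemma 3.4.3, the integral in (3.5.1) is bounded, and its part outside a suitable compact set is $O(\exp(-K/4))$, uniformly in $T$. It therefore converges to the finite number

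$$I=\int f\prod_jd\mu_j .$$

*Step 4: evaluation of the limit.* Let $\gamma$ be the value of $I$ when all $\varphi_i=1$. For $u_i=0$, the function $f$ depends on $\varphi_i$ only through the factor $\mathbf E_{r_i,0}\varphi_i$.

Let $u_i>0$. The heavy lattice of the edge $i$ occurs in no factor of $f$ except $\Theta_{i,1}$. By Remark 1.3.3, when its span $W$ and all the other lattices are fixed, it is distributed according to a multiple of $H^{u_i}\omega_{W,r_i}$. Integrate over it first. Proposition 2.2.2(c) shows that $\varphi_i$ enters only through the factor $\mathbf E_{r_i,u_i}\varphi_i$. Hence $I=\gamma\prod_i\mathbf E_{r_i,u_i}\varphi_i$.

To see that $\gamma>0$, take any point of the support of $\prod\mu_j$. This support is stable under dilating any one heavy or marked lattice. Dilate the marked lattices so that the factors $\psi$ are positive. Then shrink the heavy lattices until all the $\Theta_{i,1}$ with $u_i>0$ are positive, which is possible since $w_i(0)>0$. The $J_i$ are positive for the same reason. So the continuous function $f\ge0$ is positive at a point of the support, and $\gamma>0$. ∎

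**(3.6) Completion of the proof of Theorem 3.2.** Substitute $t=\tau\log T$ in (3.4.1). The function $T^{-e}S(T,\tau\log T)$ is uniformly bounded, and for $T\ge2$ it is supported in a fixed bounded set. It tends to $0$ outside $F$, and its limit in the interior of $F$ is given by Proposition 3.5. By dominated convergence,

$$\frac{S(T)}{T^e(\log T)^b}\longrightarrow\gamma\operatorname{vol}(F)\prod_i\mathbf E_{r_i,u_i}\varphi_i. \tag{3.6.1}$$

It remains to remove the weights. Given $\varepsilon>0$, take $0\le w_i\le1$, equal to $1$ for $\|d\|\le(1+\varepsilon)^{-1}$ and to $0$ for $\|d\|\ge1$. Let $c_\varepsilon>0$ be the corresponding value of $\gamma\operatorname{vol}(F)$. Then

$$S(T)\le\sum_{d\in\mathcal C_r(T)}\prod_i\varphi_i(\mathrm{Tors}\,H_{i-1})\le S((1+\varepsilon)T).$$

Divide the middle sum by $T^e(\log T)^b$. Its upper and lower limits lie between $c_\varepsilon\prod\mathbf E_{r_i,u_i}\varphi_i$ and $(1+\varepsilon)^e$ times this number. For $\varphi_i=1$, this shows that $|\mathcal C_r(T)|/T^e(\log T)^b$ has a finite positive limit $c$, and that $c_\varepsilon\to c$ as $\varepsilon\to0$. The statement for general $\varphi_i$ follows. ∎

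Call a rank vector *dominant* if $(e(r),b(r))$ is maximal in the lexicographic order. There are finitely many rank vectors, so we obtain the full count.

**(3.7) Corollary.** *The number of all complexes (0.1) with $\|d_i\|\le T$ is asymptotic to $c\,T^{e(r)}(\log T)^{b(r)}$, where $c>0$ and $r$ is any dominant rank vector. The rank vector of a uniformly chosen complex has a limit distribution, whose support is exactly the set of dominant vectors. Given the ranks, the limit law of the torsion is that of Theorem 3.2.*

## §4. Real complexes

**(4.1) The model of Ababneh and Kahle.** Take a bounded positive continuous probability density on the space of all sequences of real matrices, for instance a Gaussian. In [AK] it is conditioned on the variety of complexes by means of Hausdorff measure. Almost surely the rank vector is then one whose stratum has maximal dimension.

This dimension is $\sum r_i(a_i+a_{i-1}-r_{i-1}-r_i)$, see [DS], [AK, §2]. It can be rewritten as

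$$\frac12\sum_j\big(a_j^2-\beta_j^2\big).$$

So the Betti vector almost surely minimizes $\sum\beta_j^2$.

Let $\chi=\sum(-1)^ja_j$. Conjecture 5.1 of [AK] asserts that $\sum\beta_j=|\chi|$ almost surely, provided that

$$a_j\le a_{j-1}+a_{j+1}\quad\text{for }0\le j\le n\qquad(a_{-1}=a_{n+1}=0). \tag{4.1.1}$$

The same paper asks about other norms of the Betti vector. Let $\alpha(a)$ be the maximum of $\sum_{j\in I}a_j$ over the sets $I\subset\{0,\dots,n\}$ containing no two consecutive numbers.

**(4.2) Theorem.** *Let $\beta$ minimize $\sum\beta_j^2$ among the Betti vectors of complexes with dimensions $a$.*

*(a) The vector $\beta$ minimizes $\sum h(\beta_j)$ for every non-decreasing convex function $h$. In particular it minimizes every $\ell^p$-norm, $1\le p\le\infty$, and its entries are determined by $a$ up to order.*

*(b) We have $\sum\beta_j=2\alpha(a)-\sum a_j$.*

*(c) Condition (4.1.1) implies $\sum\beta_j=|\chi|$ for $n\le6$, but not for $n=7$.*

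*Proof:* (a) We use an exchange argument of a kind familiar in discrete convex analysis, cf. [FM]. Let $r$ be the rank vector of $\beta$. Let $r'$ be any other rank vector, with Betti vector $\beta'$. Put $\delta_i=(-1)^i(r_i'-r_i)$, so that

$$\beta_j'-\beta_j=(-1)^{j}(\delta_{j+1}-\delta_j).$$

Split the sets $\{\delta\ge k\}$ and $\{\delta\le-k\}$, $k\ge1$, into maximal intervals. This writes $\delta$ as a sum of signed indicator functions of intervals. The non-zero values and jumps of each summand have the same signs as those of $\delta$.

Accordingly, $r'-r$ is a sum of elementary moves. Each move changes $\beta$ by a vector $v$ with two non-zero entries, both $\pm1$. A single move leaves every rank between $r_i$ and $r_i'$, and every Betti number between $\beta_j$ and $\beta_j'$. So it leads to a rank vector. By convexity, the function $\Phi(\beta)=\sum h(\beta_j)$ satisfies

$$\Phi(\beta')-\Phi(\beta)\ge\sum_v\big(\Phi(\beta+v)-\Phi(\beta)\big).$$

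Since $\beta$ minimizes the sum of squares, no $v$ has two entries $-1$. For the same reason, $v_p=-1$ and $v_q=1$ imply $\beta_p\le\beta_q+1$. Thus every term on the right is non-negative. The last assertion of (a) follows by taking $h(x)=\max(x-k,0)$ for all $k$.

(b) By (a), the vector $r$ maximizes $\sum r_i$ subject to $r_i\ge0$ and $r_j+r_{j+1}\le a_j$. By the weighted form of König's theorem, this maximum is the least weight of a vertex cover of the path $0,\dots,n$, namely $\sum a_j-\alpha(a)$. Now use $\sum\beta_j=\sum a_j-2\sum r_i$.

(c) By (b), we have $\sum\beta_j=|\chi|$ if and only if $\alpha(a)$ is attained on the set of all even sites or on the set of all odd sites. The sequence

$$a=(2,2,2,1,1,2,2,2)$$

satisfies (4.1.1) and has $\chi=0$. But $\alpha(a)=8$, attained on $\{0,2,5,7\}$, so $\sum\beta_j=2$.

Now let $n\le6$. Consider the sets $I$ which attain $\alpha(a)$ and are maximal under inclusion. Successive elements of $I$ differ by $2$ or $3$. Cut $I$ into runs at the differences $3$, and choose $I$ with the fewest runs.

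Suppose that there are at least two runs. Two runs with two elements each would require $n\ge7$, so some run is a single site $j$. Replace $j$ by its neighbors in $\{0,\dots,n\}$. By (4.1.1), this gives a set of the same kind with fewer runs, a contradiction. So $I$ is a single run, that is, the set of all even or of all odd sites. ∎

## §5. Examples

In this section the norm of a matrix is the largest absolute value of its entries.

**(5.1) The equation $AB=CD$.** Solutions in $m\times m$ matrices are the complexes with $a=(m,2m,m)$, where $d_1=(A,\,-C)$ and $d_2=\binom BD$. For ranks $(r,s)$ we have $\beta=(m-r,\,2m-r-s,\,m-s)$, and so

$$e=2m^2-2(m-r)(m-s).$$

For the ranks $(m,m)$ there is one deep site. For $(m,s)$ and $(s,m)$ with $0<s<m$ there is one balanced edge. For $(m,0)$ and $(0,m)$ we have $b=0$. Corollary 3.7 gives the following.

**(5.1.1) Corollary.** *The number of solutions of $AB=CD$ in $m\times m$ integer matrices with entries in $[-T,T]$ is asymptotic to $c_mT^{2m^2}\log T$, with $c_m>0$. For each $0\le k<m$, the solutions with $\dim(\operatorname{Ker}B\cap\operatorname{Ker}D)=k$ form a positive proportion.*

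**(5.2) Exact complexes.** Suppose that all $\beta_j=0$ and all $r_i>0$. Then every inner site is deep, and

$$|\mathcal C_r(T)|\sim c\,T^{\sum r_i^2}(\log T)^{n-1}.$$

For $a=(1,2,\dots,2,1)$ the constant can be read off from (3.6.1). All ranks are $1$, and the two primitive vectors at an inner site have equal norms. An edge whose primitive vectors are $v,v'$ contributes $2T/(\|v\|\,\|v'\|)$. The number of primitive vectors in $\mathbf Z^2$ of norm at most $X$, up to sign, is asymptotic to $12X^2/\pi^2$. Hence

$$c=2^n\,(24/\pi^2)^{n-1}\operatorname{vol}(F).$$

Here $(n-1)!\operatorname{vol}(F)$ is the number of alternating permutations of $n-1$ letters [St]. For $n=2$ we recover the known asymptotic $(96/\pi^2)\,T^2\log T$ for singular $2\times2$ matrices [MW].

If $a$ admits an exact complex, then a random real complex is almost surely exact. Over $\mathbf Z$ the opposite happens as soon as three consecutive ranks are positive.

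**(5.2.1) Proposition.** *Suppose that $a$ admits an exact complex with three consecutive non-zero differentials. Then the probability that a random complex (0.1) is exact over $\mathbf Q$ tends to $0$.*

*Proof:* The ranks of an exact complex are determined by $a$. Let $x,y,z>0$ be three consecutive ones. Replacing them by $(x,y-1,z)$ changes $e$ by $x+z-y$. Replacing them by $(x-1,y+1,z-1)$ changes $e$ by at least $2y+1-x-z$. Both replacements give rank vectors, and the sum of the two changes is positive. So the exact rank vector is not dominant. ∎

**(5.3) Equal dimensions.** Let $a_0=\dots=a_n=m>0$. Then

$$e(r)=\sum_ir_i\big(m-\min(r_{i-1},r_{i+1})\big)\le m\sum_ir_i\le\lceil n/2\rceil\,m^2 .$$

For odd $n$, equality holds only for $r=(m,0,m,\dots,0,m)$. For even $n$, it holds exactly when $r_{2k-1}+r_{2k}=m$ for all $k$ and no three consecutive ranks are positive. These are the vectors

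$$r=(m,0,\dots,m,0,\ m-y,\ y,\ 0,m,\dots,0,m),\qquad0\le y\le m,$$

where either of the outer strings may be empty. In all these cases $b=0$, so the number of complexes is asymptotic to $c\,T^{\lceil n/2\rceil m^2}$.

For even $n$, the rational homology of a random integer complex therefore has, with probability tending to $1$, total dimension $m$ and lies in two consecutive even degrees. Every such Betti vector has positive limiting probability. Over $\mathbf R$ the total dimension is also $m$, but the even Betti numbers almost surely differ from one another by at most $1$ [AK, §4]. For even $n\ge4$ and $m\ge3$, the two laws have disjoint supports.

## References

[AK] A. Ababneh, M. Kahle, Random chain complexes of real vector spaces, arXiv:2602.10783.

[Af] M. Afifurrahman, Some counting questions for matrix products, *Bull. Aust. Math. Soc.* (2024).

[BKOSW] T. Browning, N. P. Kalinin, A. Ostafe, D. Schindler, L. Wurzinger, The divisor function for matrices, arXiv:2608.25078.

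[Ca] J. W. S. Cassels, An Introduction to the Geometry of Numbers, Springer-Verlag, 1959.

[CL] H. Cohen, H. W. Lenstra, Heuristics on class groups of number fields, Lecture Notes in Math. **1068**, 33–62, Springer-Verlag, 1984.

[CZ] M. J. Catanzaro, M. J. Zabka, A model for random chain complexes, arXiv:1901.00964.

[DS] C. De Concini, E. Strickland, On the variety of complexes, *Adv. Math.* **41** (1981), 57–77.

[FM] A. Frank, K. Murota, Decreasing minimization on M-convex sets: background and structures, *Math. Program.* **195** (2022).

[FMT] J. Franke, Yu. I. Manin, Yu. Tschinkel, Rational points of bounded height on Fano varieties, *Invent. Math.* **95** (1989), 421–435.

[FW] E. Friedman, L. C. Washington, On the distribution of divisor class groups of curves over a finite field, in: Théorie des nombres (Québec, 1987), 227–239, de Gruyter, 1989.

[GP] V. L. Ginzburg, D. V. Pasechnik, Random chain complexes, arXiv:1602.08538.

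[Ka1] Y. R. Katznelson, Singular matrices and a uniform bound for congruence groups of $SL_n(\mathbf Z)$, *Duke Math. J.* **69** (1993), 121–136.

[Ka2] Y. R. Katznelson, Integral matrices of fixed rank, *Proc. Amer. Math. Soc.* **120** (1994), 667–675.

[MW] G. Martin, E. B. Wong, Almost all integer matrices have no integer eigenvalues, arXiv:0712.3060.

[Ro] C. A. Rogers, Mean values over the space of lattices, *Acta Math.* **94** (1955), 249–287.

[Sc1] W. M. Schmidt, Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height, *Duke Math. J.* **35** (1968), 327–339.

[Sc2] W. M. Schmidt, The distribution of sublattices of $\mathbf Z^m$, *Monatsh. Math.* **125** (1998), 37–81.

[St] R. P. Stanley, Two poset polytopes, *Discrete Comput. Geom.* **1** (1986), 9–23.

[Th] J. L. Thunder, Asymptotic estimates for rational points of bounded height on flag varieties, *Compositio Math.* **88** (1993), 155–186.

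[W] M. M. Wood, Random integral matrices and the Cohen–Lenstra heuristics, arXiv:1504.04391.

[WS] Y. Wang, R. P. Stanley, The Smith normal form distribution of a random integer matrix, *SIAM J. Discrete Math.* **31** (2017), 2247–2268.
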